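\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\Ke}{K_{\rm eff}}
\newcommand{\he}{h_{\rm eff}}
\newcommand{\is}{\inf{\rm spec}}

\title{\sc Enhanced binding of one relativistic particle interacting with a scalar field: effective Hamiltonian and sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

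\begin{document}
\maketitle

\begin{abstract}
One relativistic particle is coupled to a massless scalar Bose field in three dimensions, with coupling constant $\alpha$ and ultraviolet cutoff $\La$. Let $\eta=\alpha^2/4\pi^2$. For $0<\eta<1$ it is shown that, after the self-energy is subtracted and time is rescaled by $\La^\eta$, the infrared regularized Hamiltonian converges in the norm resolvent sense to an explicit nonlocal Schr\"odinger operator of order $1+\eta$. For $\eta>1$ the limit is the nonrelativistic Schr\"odinger operator. This gives the sharp asymptotics of the threshold for enhanced binding. The proof is based on a description of the boson cloud as a birth and death process.
\end{abstract}

\section{Preliminaries}
\subsection{Introduction}
A potential too shallow to bind a particle may bind it once the particle is coupled to a quantized field. This is called \emph{enhanced binding}. Hiroshima and Spohn \cite{hsp01} proved it for the Pauli--Fierz model in the dipole approximation, where the field can be transformed away and leaves a heavier particle behind. For models that are not exactly solvable the underlying question is the same: which operator governs the dressed particle, and when does that operator bind?

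Hiroshima and Sasaki studied this for $N\geq2$ nonrelativistic \cite{hs08} and relativistic \cite{hs12} particles linearly coupled to a scalar field, when a weak coupling scaling parameter $\kappa$ is large. Their effective Hamiltonian keeps the bare kinetic energy and acquires an attractive pair potential. For $N=1$ it is just the bare particle Hamiltonian, and they leave this case open. Betz, Schmidt and Sellke \cite{bss24} later obtained a ground state for one nonrelativistic particle at sufficiently large coupling.

For one relativistic particle in three dimensions the dressing depends strongly on the ultraviolet cutoff $\La$. For massive bosons and small $\alpha$, Deckert and Pizzo \cite{dp14} bounded the velocity of the dressed particle by $\La^{-c\alpha^2}+C|\alpha|^{1/2}$. So the mass shell flattens, at least approximately, as $\La\to\infty$. This does not say how the particle moves, or which potentials bind it.

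We answer both questions as $\La\to\infty$, with $\kappa=1$ and for every $\alpha\neq0,\pm2\pi$. For $|\alpha|<2\pi$ the outcome is not a particle with a renormalized mass. The field changes the \emph{order} of the kinetic energy.

We close with some related works. Enhanced binding in the Pauli--Fierz model at arbitrary coupling is proved in \cite{km12}. The cutoff dependence of the effective mass in that model is studied in \cite{hsp05,fut26}. The relation between the effective mass and binding by slowly varying potentials is proved for polaron models in \cite{ls14}. Formula \eqref{keff} below is a continuum analogue of Holstein's formula for the band of a small polaron \cite{hol59}, in which each hop is weighted by the overlap of two boson clouds.

\subsection{Main results}
The Hamiltonian has the form $H^V=\sqrt{p^2+m^2}-m+V+\hf+\alpha\phi(x)$ with $m\geq0$. Set
$$\eta=\frac{\alpha^2}{4\pi^2}.$$
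We show the following.
\begin{description}
\item[(A)] With an infrared cutoff, $Z_\La^{-1}(H^{Z_\La V}-\is H^0)$ converges in the norm resolvent sense to $\he^V=\Ke(p)+V$. For $\eta<1$ we have $Z_\La=\La^{-\eta}$, and $\Ke$ is explicit up to one constant factor. For $\eta>1$, $Z_\La$ is of order $\La^{-1}$ and $\Ke(p)=p^2$ (Theorem \ref{main}).
\item[(B)] The bound states and the real time dynamics of the dressed particle are those of $\he^V$ (Corollary \ref{dyn}).
\item[(C)] The critical strength of a potential for the existence of a ground state is asymptotic to $Z_\La$ times the critical strength for $\he$ (Theorem \ref{enh}).
\item[(D)] For $\eta<1$ the energies converge also without infrared cutoff. For a massless particle $\Ke(p)$ is then a multiple of $|p|^{1+\eta}$ (Theorem \ref{noir}).
\end{description}

\subsection{Strategies}
{\bf (Birth and death process)} In the momentum representation the fiber Hamiltonians generate positivity preserving semigroups, as observed by Fr\"ohlich \cite{fr74}. We view them as a birth and death process of bosons, killed at the rate of the particle's kinetic energy. Point process representations of polarons in position space go back to \cite{mv18}. The particle is not faster than light, so a boson of momentum $k$ that lives for a time $1/|k|$ changes the weight of a path by a bounded factor. This holds at every coupling and replaces perturbation theory.

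{\bf (Rare configurations)} For $\eta<1$ the effective kinetic energy comes from configurations without hard bosons, which have probability of order $\La^{-\eta}$. Convergence in norm says nothing about such configurations. We prove a pointwise bound on the ground state, and show that it is asymptotically constant on them.

{\bf (Reduction to a small perturbation)} The difference between two fiber Hamiltonians is of order one, whereas the energies to be computed are of order $Z_\La$. We remove the large part of this difference by a diamagnetic inequality, applied at twice the momentum and only to the short jumps of the particle. The rest is controlled by a spectral gap that is uniform in $\La$.

Section 2 states the results and Section 3 proves them. Appendix \ref{appa} treats compactness and the essential spectrum, and Appendix \ref{appb} proves the energy comparison inequalities.

\subsection{Definition}
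Fix $m\geq0$, $\alpha\neq0$ and $0\leq\s<\La$, and let $\mathbb B=\{k\in\RR^3:\s<|k|<\La\}$. Bosons with momenta outside $\mathbb B$ are free, and we leave them out. This affects neither the ground state energies below nor the existence of a ground state of $H^V$. Let $\mathscr F$ be the boson Fock space over $L^2(\mathbb B)$, with vacuum $\Omega$, and let $\hf={\rm d}\Gamma(|k|)$, $\pf={\rm d}\Gamma(k)$. For a bounded real function $V$ we define on $L^2(\RR^3)\otimes\mathscr F$
\begin{gather*}
H^V=K(p)+V+\hf+\alpha\phi(x),\qquad K(p)=\sqrt{p^2+m^2}-m,\\
\phi(x)=\int_{\mathbb B}\frac{a^*(k)e^{-ik\cdot x}+a(k)e^{ik\cdot x}}{\sqrt{2(2\pi)^3|k|}}\,dk .
\end{gather*}
This is the model of \cite{hs12} with $N=1$ and $\kappa=1$. It is infrared regular if and only if $\s>0$. The fiber Hamiltonians $H(P)=K(P-\pf)+\hf+\alpha\phi(0)$ are self-adjoint on $D(\hf)$, and
\begin{equation}\label{llp}
e^{ix\cdot\pf}H^Ve^{-ix\cdot\pf}=H(p)+V(x).
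\end{equation}
We write $E^V=\is H^V$ and $E(P)=\is H(P)$. The sign of $\alpha$ is irrelevant, and we take $\alpha>0$.

Let $N_R$ be the centered Gaussian law on $\RR^3$ with covariance $R^2$, and let $n(R)=\sqrt{2/\pi}\,R^{-2}e^{-m^2R^2/2}$. Then
\begin{equation}\label{levy}
K(q)=\int(1-\cos q\cdot y)\,\nu(dy),\qquad \nu=\int_0^\infty N_R\,n(R)\,dR\leq\frac{dy}{\pi^2|y|^4}.
\end{equation}
Put $\Delta_kK(q)=K(q+k)+K(q-k)-2K(q)$. From $|\nabla K|\leq1$ and $0\leq\nabla^2K(q)\leq(q^2+m^2)^{-1/2}$ we get
\begin{equation}\label{second}
0\leq\Delta_kK(q)\leq\frac{4k^2}{\max\{|k|,|q|,m\}}.
\end{equation}

\section{Effective Hamiltonian}
\subsection{Poisson representation}
Let $\s>0$ and $f(k)=(\eta/4\pi|k|^3)^{1/2}$ on $\mathbb B$, so that $\|f\|^2=\eta\log(\La/\s)$. Let $\mu$ be the law of the Poisson process $\xi$ on $\mathbb B$ with intensity $f^2dk$, and $\EE$ its expectation. We refer to \cite{lp17} for Poisson processes and Mecke's formula. The map
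$$F(\{k_1,\dots,k_n\})=e^{\|f\|^2/2}\sqrt{n!}\;\Phi^{(n)}(k_1,\dots,k_n)\prod_{i=1}^n(-f(k_i))^{-1}$$
is unitary from $\mathscr F$ to $L^2(\mu)$. Write $F_k(\xi)=F(\xi+k)$ for the addition of a point, and $D_kF=F_k-F$. Then $a(k)+f(k)$ becomes $-f(k)D_k$, and $\pf$ becomes multiplication by $Q(\xi)=\sum_{k\in\xi}k$. Hence $H(P)+\eta(\La-\s)$ becomes
$$h(P)=L+K(P-Q),\qquad (F,LF)=\int|k|f(k)^2\|D_kF\|^2dk .$$
We set $\cE(P)=\is h(P)$, $h=h(0)$ and $\cE=\cE(0)$. Mecke's formula gives the form bound
\begin{equation}\label{QL}
|Q|\leq\sum_{k\in\xi}|k|\leq2L+2\eta\La .
\end{equation}

The semigroup $e^{-tL}$ belongs to the process $(\xi_t)$ in which bosons are born at rate $|k|f^2dk$ and die independently at rate $|k|$. A boson with momentum $k$, born at time $s$ and dying at time $s'$, is called a \emph{line}. The lines form a Poisson process with intensity
$$w=k^2f(k)^2e^{-|k|(s'-s)}\,dk\,ds\,ds'.$$
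With $Q_s=Q(\xi_s)$ we have the Feynman--Kac formula
\begin{equation}\label{fk}
(e^{-th(P)}F)(\xi)={\rm E}_\xi\Big[e^{-\int_0^tK(P-Q_s)ds}F(\xi_t)\Big].
\end{equation}
From $D_kL=(L+|k|)D_k$ we get the pull-through formula
\begin{equation}\label{pull}
(h(P)F)_k=(h(P-k)+|k|)F_k-|k|F .
\end{equation}

\subsection{Main results}
For $\s>0$, $H(0)$ has a unique normalized ground state $\psi=\psi_\La$; see Section \ref{stab}. The dressed particle with wave function $u\in L^2(\RR^3)$ is $\cJ u=e^{-ix\cdot\pf}(u\otimes\psi)$. The map $\cJ$ is an isometry.

For $\eta<1$ we define
\begin{gather}
b=\lim_{\La\to\infty}(\La/\s)^\eta|(\Omega,\psi_\La)|^2,\qquad Z_\La=\La^{-\eta},\nonumber\\
\label{keff}
\Ke(P)=b\int(1-\cos P\cdot y)\,\rho_\s(y)\,\nu(dy),\\
\rho_\s(y)=\s^\eta\exp\Big(\eta\int_\s^\infty\frac{\sin(k|y|)}{k^2|y|}\,dk\Big).\nonumber
\end{gather}
We also put $\rho_0(y)=\lim_{\s\to0}\rho_\s(y)=e^{\eta(1-\gamma_{\rm E})}|y|^{-\eta}$, where $\gamma_{\rm E}$ is Euler's constant. Splitting the integral at $k=1/|y|$ shows that $\rho_\s(y)$ is comparable to $\max\{\s,1/|y|\}^\eta$, uniformly in $\s$. So $\Ke(P)$ grows like $|P|^{1+\eta}$.

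For $\eta>1$ we define $Z_\La=E(P_1)-E(0)$ with $|P_1|=1$, and $\Ke(P)=P^2$. In both cases $\he^V=\Ke(p)+V$.

\begin{theorem}{\bf (Effective Hamiltonian)}\label{main}
Let $m\geq0$, $\s>0$ and $\eta\neq1$. If $\eta<1$, the limit $b$ exists, lies in $[1,\infty)$ and depends only on $\alpha$. If $\eta>1$, then $c\leq\La Z_\La\leq C$ for large $\La$, with $c>0$. In both cases, for every bounded real $V$ and $\lambda>\|V\|_\infty$,
$$\lim_{\La\to\infty}\Big\|\Big(\frac{H^{Z_\La V}-E(0)}{Z_\La}+\lambda\Big)^{-1}-\cJ(\he^V+\lambda)^{-1}\cJ^*\Big\|=0 .$$
\end{theorem}

\begin{corollary}{\bf (Bound states and dynamics)}\label{dyn}
Under the same assumptions, each discrete eigenvalue $\lambda_j$ of $\he^V$ gives eigenvalues $E(0)+Z_\La(\lambda_j+o(1))$ of $H^{Z_\La V}$ with the same total multiplicity. For $u\in L^2(\RR^3)$, locally uniformly in $t$,
$$\lim_{\La\to\infty}\big\|e^{-it(H^{Z_\La V}-E(0))/Z_\La}\cJ u-\cJ e^{-it\he^V}u\big\|=0 .$$
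\end{corollary}

\begin{theorem}{\bf (Enhanced binding)}\label{enh}
Let $m\geq0$, $\s>0$ and $\eta\neq1$. Let $V\leq0$ be bounded, compactly supported and nonzero, and define $\gamma_*\in(0,\infty)$ by
$$\gamma_*^{-1}=\big\||V|^{1/2}\Ke(p)^{-1}|V|^{1/2}\big\| .$$
For every $\ep\in(0,1)$ and all sufficiently large $\La$:
\begin{description}
\item[(1)] if $\gamma\geq(1+\ep)\gamma_*Z_\La$, then $E^{\gamma V}<E(0)$ and $H^{\gamma V}$ has a ground state;
\item[(2)] if $0\leq\gamma\leq(1-\ep)\gamma_*Z_\La$, then $E^{\gamma V}=E(0)$ and $H^{\gamma V}$ has no ground state.
\end{description}
\end{theorem}

Without the field, $K(p)+\gamma V$ has no ground state for small $\gamma$. Since $Z_\La\to0$, every such potential binds the coupled particle when $\La$ is large.

\begin{theorem}{\bf (No infrared cutoff)}\label{noir}
Let $m\geq0$, $\s=0$ and $\eta<1$. Define $\Ke$ by \eqref{keff}, with $\rho_0$ and the same $b$. Then, for all $P$ and all bounded real $V$, as $\La\to\infty$,
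$$\La^\eta(E(P)-E(0))\to\Ke(P),\qquad \La^\eta(E^{\La^{-\eta}V}-E(0))\to\is\he^V .$$
\end{theorem}

\begin{remark}{\rm
For $m=\s=0$ we have $\Ke(P)=c_\alpha|P|^{1+\eta}$ with $c_\alpha>0$. By scaling, Theorem \ref{noir} then also describes the mass shell at \emph{fixed} cutoff: $E(P)-E(0)\sim c_\alpha\La^{-\eta}|P|^{1+\eta}$ as $P\to0$.}
\end{remark}

\begin{remark}{\rm
The integral \eqref{keff} diverges at $\eta=1$, and we do not treat this value. We do not compute $b$, and for $\eta>1$ we do not prove that $\La Z_\La$ converges.}
\end{remark}

\subsection{Energy comparison and stability condition}\label{stab}
Let $\s>0$. The next two propositions are proved in the appendices. The inequality $\cE(P)\geq\cE$ goes back to Gross \cite{gr72}, and Proposition \ref{hvz} is of a familiar type \cite{fr74,gll01,hs12}.

\begin{proposition}\label{comp}
\begin{description}
\item[(1)] Let $K_1,K_2$ be of the form \eqref{levy} with symmetric measures $\nu_1,\nu_2\leq\nu$. For all $P_1,P_2$,
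$$\is\big(L+K_1(P_1-Q)+K_2(P_2-Q)\big)\geq\is\big(L+K_1(Q)+K_2(Q)\big).$$
In particular $\cE(P)\geq\cE$.
\item[(2)] $(e^{-th}1)(\xi)\leq(e^{-th}1)(\emptyset)$.
\item[(3)] If $m\leq\La$, then $\cE(P)-\cE\geq c\min\{P^2,\La^2\}/\La$, where $c>0$ depends only on $\alpha$.
\end{description}
\end{proposition}

\begin{proposition}\label{hvz}
\begin{description}
\item[(1)] The spectrum of $h(P)$ below $\cE+\s$ is discrete.
\item[(2)] If $V$ is bounded and vanishes at infinity, and the stability condition $E^V<E(0)$ holds, then $H^V$ has a ground state.
\end{description}
\end{proposition}

If $\cE(P)<\cE+\s$, then $h(P)$ has a normalized ground state $\psi_P$. By \eqref{fk} it is unique and strictly positive. Thus $\psi=\psi_0$ is invariant under rotations and reflections. We denote by $\Pi$ the projection onto $\psi$, and put $\Pi^\perp=1-\Pi$.

\section{Proof of the main theorems}
We assume $\s>0$ until the proof of Theorem \ref{noir}. In Sections \ref{s31} and \ref{s32} all constants depend only on $\alpha$.

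\subsection{Spreading of the field momentum}\label{s31}
Suppose $\cE(P)\leq\cE+\s/2$. The ground state process started at $\xi$ is given on $[0,T]$ by
$${\rm E}^P_\xi[\,\cdot\,]=\psi_P(\xi)^{-1}{\rm E}_\xi\Big[\,\cdot\;e^{-\int_0^T(K(P-Q_s)-\cE(P))ds}\psi_P(\xi_T)\Big].$$
For $\s\leq r\leq\La$ let $\Omega_r$ be the event that $\xi$ has no boson with $|k|>r$, so $\mu(\Omega_r)=(r/\La)^\eta$. Set
$$W_r=\min\{1,r/|P-Q|\}+1_{\Omega_r}.$$

\begin{lemma}\label{spread}
There is $\theta>0$ such that, for almost every $\xi$,
\begin{equation}\label{occ}
r\int_0^\infty e^{-rt}\,{\rm E}^P_\xi[W_r(\xi_t)]\,dt\leq C(r/\La)^\theta .
\end{equation}
For $P=0$ we have the form inequality
\begin{equation}\label{key}
W_r\leq C(r/\La)^\theta\,r^{-1}(h-\cE+r).
\end{equation}
\end{lemma}
\proof
By scaling take $\La=1$. Let $a=r^{1/4}\geq\s$, $t\geq1/a$ and $T=2t$. Let $S$ be the set of lines with
$$a<|k|<1,\qquad t-|k|^{-1}<s<t<s'<t+|k|^{-1}.$$
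These lines are born after time $0$ and die before $T$. The $k$-marginal of $w$ on $S$ is $(1-e^{-1})^2f^2dk$, so $w(S)=(1-e^{-1})^2\eta\log(1/a)$. Since $|\nabla K|\leq1$, adding a line of $S$ multiplies the weight of a path by a factor in $[e^{-2},e^2]$.

Condition on all lines outside $S$. By the lower bound on this factor, the probability that no line of $S$ is present is at most $\exp(-e^{-2}w(S))=a^c$, with $c>0$. By the upper bound and Mecke's formula, the probability that some line of $S$ is present and $|P-Q_t|\leq\sqrt r$ is at most
$$e^2\sup_q\int_{|k|>a,\ |k-q|\leq\sqrt r}f^2dk\leq C(\sqrt r/a)^3=Cr^{3/4}.$$
If $\xi_t\in\Omega_r$, no line of $S$ is present. Therefore ${\rm E}^P_\xi[W_r(\xi_t)]\leq\sqrt r+2a^c+Cr^{3/4}$. The times $t<1/a$ contribute at most $2r^{3/4}$ to \eqref{occ}. This proves \eqref{occ}.

For $P=0$, \eqref{occ} says $(h-\cE+r)^{-1}W_r\psi\leq Cr^{\theta-1}\psi$ pointwise. Schur's test with the function $W_r^{1/2}\psi$ gives $\|W_r^{1/2}(h-\cE+r)^{-1}W_r^{1/2}\|\leq Cr^{\theta-1}$, which is \eqref{key}.
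\qed

\begin{lemma}\label{point}
If $\ep=\cE(P)-\cE\leq\s/2$, then $\psi_P(\xi)\leq C\prod_{k\in\xi}(1+2\ep/|k|)$. Moreover $\psi\leq\psi(\emptyset)$ and $1\leq\psi(\emptyset)\leq C$.
\end{lemma}
\proof
By \eqref{pull}, $(\psi_P)_k=|k|(h(P-k)+|k|-\cE(P))^{-1}\psi_P$. By \eqref{fk} this means
$$\frac{\psi_P(\xi+k)}{\psi_P(\xi)}=|k|\int_0^\infty e^{-|k|t}\,{\rm E}^P_\xi\Big[e^{-\int_0^t(K(P-k-Q_s)-K(P-Q_s))ds}\Big]dt .$$
Use $e^{-x}\geq1-x$ and average over $\pm k$. Since $\Delta_kK(P-Q)\leq4|k|W_{|k|}$ by \eqref{second}, the average is at least $1-C(|k|/\La)^\theta$ by \eqref{occ}. Now $x^2\geq2x-1$ and $\int f^2(|k|/\La)^\theta dk\leq\eta/\theta$. Hence
$$\int f(k)^2\psi_P(\xi+k)^2dk\geq(\|f\|^2-C)_+\,\psi_P(\xi)^2 .$$
Iterating, we find
$$\|\psi_P(\xi+\cdot)\|^2=e^{-\|f\|^2}\sum_{n\geq0}\frac1{n!}\int\psi_P(\xi+k_1+\dots+k_n)^2\prod_{i}f(k_i)^2dk_i\geq e^{-C}\psi_P(\xi)^2 .$$
Here $\xi+k_1+\dots+k_n$ is $\xi$ with $n$ points added. On the other hand, repeated use of \eqref{pull} gives
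$$\Big(h(P-Q(\xi))+\sum_{k\in\xi}|k|-\cE(P)\Big)\psi_P(\xi+\cdot)=\sum_{k\in\xi}|k|\,\psi_P((\xi\setminus k)+\cdot).$$
The operator on the left is at least $\sum|k|-\ep$, and $|k|/(1+2\ep/|k|)\leq|k|-\ep$. Induction on the number of points gives $\|\psi_P(\xi+\cdot)\|\leq\prod_{k\in\xi}(1+2\ep/|k|)$, and the first claim follows.

Finally $e^{-t(h-\cE)}1\to(\psi,1)\psi$ as $t\to\infty$. So $\psi\leq\psi(\emptyset)$ by Proposition \ref{comp}(2), and $\psi(\emptyset)\geq\|\psi\|=1$.
\qed

\subsection{Uniform spectral gap}\label{s32}
Let $\Phi$ be a normalized eigenvector of $h$ with eigenvalue $\cE+\ep$, where $\ep\leq\s/2$. Put $A_k=h(-k)+|k|-\cE-\ep\geq|k|/2$. By \eqref{pull}, $\Phi_k=|k|A_k^{-1}\Phi$. Since $x^2/(x+|k|)\leq x+2\ep$ for $x\geq-\ep$, we obtain
\begin{equation}\label{Dk}
\begin{split}
(D_k\Phi,A_kD_k\Phi)&=(\Phi,(A_k-|k|)^2A_k^{-1}\Phi)\\
&\leq(\Phi,(K(Q+k)-K(Q))\Phi)+2\ep .
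\end{split}
\end{equation}

Take $\La=1$, and let $\mu_\infty$ be the Poisson law with intensity $f^2dk$ on the whole ball $|k|<1$. We regard $L^2(\mu)$ as the subspace of $L^2(\mu_\infty)$ of functions of the bosons with $|k|>\s$. Under $\mu_\infty$ the sum $\sum_{k\in\xi}|k|$ is integrable, so $h_\infty=L+|Q|$ is defined as a form sum. The kernel of $L$ consists of the constants, and the Feynman--Kac weight is almost surely positive. So $e^{-th_\infty}$ is ergodic, and by the Perron--Frobenius theorem $h_\infty$ has at most one ground state.

\begin{lemma}\label{gap}
Let $\La=1$. As $(m,\s)\to0$, $\psi$ converges in $L^2(\mu_\infty)$ to the ground state $\psi_\infty\geq0$ of $h_\infty$. There is $c>0$ such that $h-\cE\geq c\s\Pi^\perp$ for all sufficiently small $m,\s$.
\end{lemma}
\proof
Let $(m_n,\s_n)\to0$, and let $\Phi_n$ be normalized eigenvectors of the corresponding operators $h_n$, with eigenvalues $\cE_n+\ep_n$ and $\ep_n/\s_n\to0$. Add \eqref{Dk} for $\pm k$, and use \eqref{second} and \eqref{key} with $r=|k|$. This gives $\|D_k\Phi_n\|^2\leq C(|k|^\theta+\ep_n/|k|)$ for $|k|>\s_n$. Since $D_k\Phi_n=0$ for $|k|<\s_n$,
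$$\int_{|k|<r}f^2\|D_k\Phi_n\|^2dk\leq C(r^\theta+\ep_n/\s_n).$$
On $|k|>r$ the maps $k\mapsto|k|A_k^{-1}\Phi_n$ are uniformly Lipschitz, because $\|A_k-A_{k'}\|\leq2|k-k'|$. By Lemma \ref{cpt}, with projections onto step functions, a subsequence of $\Phi_n$ converges in norm and almost everywhere to some $\Phi$.

The potential term of $h_n$ converges to $|Q|$ almost surely. Lower semicontinuity and Fatou's lemma give $(\Phi,h_\infty\Phi)\leq\liminf\cE_n$. Consider bounded functions $F$ in the form domain of $L$ that depend only on the bosons with $|k|>r$, for some $r>0$. They are a form core for $h_\infty$, and $(F,h_nF)\to(F,h_\infty F)$. Hence $\limsup\cE_n\leq\is h_\infty$, and $\Phi$ is the ground state of $h_\infty$.

The choice $\Phi_n=\psi_n$ proves the first claim. If the second failed, Proposition \ref{hvz}(1) would provide such $\Phi_n$ orthogonal to $\psi_n$. Then $h_\infty$ would have two orthogonal ground states, which is impossible.
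\qed

\subsection{Estimates in the ground state}
From now on $m$ and $\s$ are fixed, $\La\to\infty$, and constants may depend on $m,\s$. By scaling, Lemma \ref{gap} gives $h-\cE\geq c\Pi^\perp$ for large $\La$. Let $g(q)=(1+q^2)^{-1/2}$. We have
\begin{equation}\label{g}
g(q)=\sqrt{\tfrac2\pi}\int_0^\infty e^{-R^2(1+q^2)/2}dR,\qquad g(q)^2=\int_0^\infty Re^{-R^2(1+q^2)/2}dR .
\end{equation}
The characteristic function $G(y)=\EE\,e^{iy\cdot Q}$ satisfies
\begin{equation}\label{G}
\La^\eta G(y)=\s^\eta\exp\Big(\eta\int_\s^\La\frac{\sin(k|y|)}{k^2|y|}dk\Big)\leq e^\eta\max\{\s,1/|y|\}^\eta .
\end{equation}
So $\La^\eta G\to\rho_\s$, uniformly on $|y|\geq1$ and pointwise on $y\neq0$. Put $z=\La^{-\min\{\eta,1\}}$. From \eqref{g}, \eqref{G}, $G\leq1$ and $\psi\leq C$ we obtain
\begin{equation}\label{gexp}
(\psi,g(Q)\psi)\leq Cz\quad(\eta\neq1),\qquad (\psi,g(Q)^2\psi)=o(z)\quad(\eta>1).
\end{equation}
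For $\eta>1$ one uses here that $\EE e^{-R^2Q^2/2}\leq C\min\{1,\La^{-\eta'}(1+R^{-\eta'})\}$ with $\eta'=\min\{\eta,3/2\}$.

\begin{lemma}\label{first}
Let $\eta\neq1$, and fix $\tau,\beta_0>0$. For large $\La$, every real function $B$ with $|B|\leq\beta g$, $\beta\leq\beta_0$, satisfies
$$\pm\big(B(Q)-(\psi,B(Q)\psi)\Pi\big)\leq\tau(h-\cE)+C\tau^{-1}\beta^2z\La^{-\theta}\,\Pi .$$
\end{lemma}
\proof
Write $\Phi=c_0\psi+\Phi^\perp$ with $\Phi^\perp\perp\psi$, and let $x=(\Phi,(h-\cE)\Phi)$. By \eqref{key} with $r=\s$ and the gap, $(\Phi^\perp,g(Q)\Phi^\perp)\leq C\La^{-\theta}x$. By \eqref{gexp} and the Schwarz inequality, the expectation of the left side is at most $C\beta|c_0|(z\La^{-\theta}x)^{1/2}+C\beta\La^{-\theta}x$.
\qed

\begin{lemma}\label{amp}
Let $\eta<1$. Then $\psi(\emptyset)^2=(\La/\s)^\eta|(\Omega,\psi)|^2$ converges to a number $b\in[1,\infty)$ that depends only on $\alpha$, and
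\begin{equation}\label{const}
\EE\big[\,|\psi^2-b|\,g(Q)\big]=o(z).
\end{equation}
\end{lemma}
\proof
For $k\in\mathbb B$, \eqref{levy} and \eqref{G} give
$$\tfrac12\EE\,\Delta_kK(Q)=\int(1-\cos k\cdot y)G(y)\nu(dy)\leq C|k|(|k|/\La)^\eta .$$
Since $\psi$ is even and bounded, \eqref{Dk} with $\ep=0$ yields $(D_k\psi,A_kD_k\psi)\leq C|k|(|k|/\La)^\eta$. For $|k|<r$ we have $h-\cE+r\leq A_k+r\leq(2r/|k|)A_k$. So \eqref{key} gives
$$\EE\big[|D_k\psi|^21_{\Omega_r}\big]\leq C(r/\La)^\theta(|k|/\La)^\eta .$$
Conditionally on $\Omega_r$, $\xi$ is a Poisson process on $\s<|k|<r$. The Poincar\'e inequality of Lemma \ref{cpt} therefore gives
$${\rm Var}(\psi\,|\,\Omega_r)\leq C(r/\La)^\theta\int_{|k|<r}f^2(|k|/r)^\eta dk\leq C(r/\La)^\theta .$$
Let $a_r=\EE[\psi|\Omega_r]$. For $\max\{\s,r/2\}\leq r'\leq r$ we have $\mu(\Omega_{r'}|\Omega_r)\geq2^{-\eta}$, hence $|a_r-a_{r'}|^2\leq C(r/\La)^\theta$. Sum over dyadic scales down to $a_\s=\psi(\emptyset)$. Then
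\begin{equation}\label{flat}
\EE\big[|\psi-\psi(\emptyset)|^2\,\big|\,\Omega_r\big]\leq C(r/\La)^\theta,\qquad \s\leq r\leq\La .
\end{equation}
For fixed $t\in(0,1)$, Lemma \ref{gap} and scaling show that $a_{t\La}$ converges to the mean of $\psi_\infty$ conditioned on $\Omega_t$. By \eqref{flat}, $|\psi(\emptyset)-a_{t\La}|\leq Ct^{\theta/2}$. Letting $t\to0$, we see that $\psi(\emptyset)$ converges to a limit determined by $\psi_\infty$. Lemma \ref{point} gives $1\leq b<\infty$.

For fixed $r$, \eqref{flat} shows that $\Omega_r$ contributes $o(z)$ to \eqref{const}. Let $I(\La)=\La^\eta\EE g(Q)$. By \eqref{g}, \eqref{G} and dominated convergence, $I(\La)$ has a finite limit, because $\eta<1$. Also $\La^\eta\EE[g(Q)1_{\Omega_r}]=I(r)$. So the complement of $\Omega_r$ contributes at most $Cz(I(\La)-I(r))$. Let $\La\to\infty$ and then $r\to\infty$.
\qed

\subsection{Fiber Hamiltonians}
Put $h_\La(P)=Z_\La^{-1}(h(P)-\cE)$ and $d_\La(P)=\is h_\La(P)$.

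\begin{proposition}\label{fiber}
Let $\eta\neq1$. For each $P_0$ there are $M_\La\to\infty$ such that, uniformly in $|P|\leq P_0$:
\begin{description}
\item[(1)] $h_\La(P)\geq(\Ke(P)-o(1))\Pi+M_\La\Pi^\perp$;
\item[(2)] $d_\La(P)\leq\Ke(P)+o(1)$.
\end{description}
Moreover:
\begin{description}
\item[(3)] for each $M$ there is $P_0$ such that $d_\La(P)\geq M$ for $|P|\geq P_0$ and all large $\La$;
\item[(4)] $d_\La(P)\geq c\min\{P^2,1\}$ for all $P$ and all large $\La$.
\end{description}
\end{proposition}

For $0<\delta\leq1$ split $\nu=\nu_<+\nu_>$ according to $R<\delta$ or $R>\delta$ in \eqref{levy}, and $K=K_<+K_>$ accordingly. Then $K_>(q)=J(0)-J(q)$, where $J(q)=\int\cos(q\cdot y)\nu_>(dy)\geq0$. Differentiating the Gaussians gives
\begin{equation}\label{der}
\begin{gathered}
|\nabla K_<|\leq C,\qquad|\nabla^2K_<|\leq Cg,\qquad|\nabla^3K_<|\leq Cg^2,\\
J(q)+|\nabla J(q)|\leq C_\delta e^{-\delta^2q^2/4}.
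\end{gathered}
\end{equation}

\subsubsection{The case $\eta<1$}
Here $Z_\La=z$. For $|P|\leq P_0$ we have $P^2\leq CK(P)$, and $\Delta_PK\leq CK(P)g$ by \eqref{second}.

{\it Upper bound.} Since $\psi$ is even, \eqref{const} gives
\begin{equation}\label{up}
\begin{split}
(\psi,(h(P)-\cE)\psi)&=\tfrac12(\psi,\Delta_PK(Q)\psi)\\
&=b\int(1-\cos P\cdot y)G\,d\nu+o(z)K(P)\\
&=z\big(\Ke(P)+o(1)K(P)\big).
\end{split}
\end{equation}
In the last step we used dominated convergence on $|y|<1$ and uniform convergence on $|y|\geq1$. This proves (2).

{\it Lower bound.} Define
$$B(q)=J(q)-J(P-q)-\tfrac12\Delta_PK_<(P-q).$$
We have the identity
$$h(P)-\cE=\tfrac12(h-\cE)+\tfrac12\big(L+K_<(2P-Q)+K_>(Q)-\cE\big)+B(Q).$$
The second term on the right is nonnegative by Proposition \ref{comp}(1). By \eqref{der}, $|B|\leq C_\delta|P|g$. Lemma \ref{first} with $\tau=1/4$ therefore gives
$$h(P)-\cE\geq\tfrac14(h-\cE)+\big((\psi,B(Q)\psi)-C_\delta P^2z\La^{-\theta}\big)\Pi .$$
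Only the even part of $B$ contributes to $(\psi,B(Q)\psi)$. The even part of $J(q)-J(P-q)$ is $\frac12(\Delta_PK-\Delta_PK_<)(q)$, so the even part of $B$ is bounded by $CK(P)g$. By \eqref{const}, $(\psi,B(Q)\psi)=b\,\EE B(Q)+o(z)K(P)$. Further,
\begin{align*}
\EE B(Q)&=\int(1-\cos P\cdot y)G\,d\nu_>-\int\cos(P\cdot y)(1-\cos P\cdot y)G\,d\nu_<\\
&\geq\int(1-\cos P\cdot y)G\,d\nu-Cz\delta^{1-\eta}P^2 .
\end{align*}
Let $\La\to\infty$ and then $\delta\to0$. Using the gap, we obtain
\begin{equation}\label{low}
h_\La(P)\geq\big(\Ke(P)-o(1)K(P)\big)\Pi+cz^{-1}\Pi^\perp ,
\end{equation}
which proves (1).

{\it Large momenta.} Given $M$, choose $\delta$ with $b\int\rho_\s d\nu_>>M+2$. This is possible because $\nu$ has infinite mass. We have $h(P)+J(P-Q)=L+K_<(P-Q)+J(0)$. By Proposition \ref{comp}(1), Lemma \ref{first}, the gap and \eqref{const},
\begin{equation}\label{remove}
h(P)+J(P-Q)\geq\is(h+J(Q))\geq\cE+z\Big(b\int\rho_\s d\nu_>-o(1)\Big)
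\end{equation}
for all $P$. Suppose $d_\La(P)<M$. For large $\La$ we then have $\cE(P)-\cE\leq\s/2$, and Lemma \ref{point} applies. Put $u(k)=(1+\s/|k|)^2-1$, so that $\int f^2u\,dk\leq3\eta$. The exponential formula for Poisson processes gives
\begin{align*}
(\psi_P,J(P-Q)\psi_P)&\leq C\,\EE\Big[J(P-Q)\prod_{k\in\xi}(1+u(k))\Big]\\
&=C\int\cos(P\cdot y)\,G(y)\,e^{\int f^2u\cos(k\cdot y)dk}\,\nu_>(dy).
\end{align*}
By \eqref{G}, the density of the measure $z^{-1}Ge^{\int f^2u\cos(k\cdot y)dk}\nu_>$ converges in $L^1(\RR^3)$ as $\La\to\infty$. By the Riemann--Lebesgue lemma there is $P_0$ such that the right side is at most $z$ for $|P|\geq P_0$ and all large $\La$. For such $P$ the expectation of \eqref{remove} in $\psi_P$ gives $d_\La(P)\geq M$, a contradiction. This proves (3).

Since $\rho_\s\geq c$, we have $\Ke\geq cK$. So (4) follows from \eqref{low} and (3).
\qed

\subsubsection{The case $\eta>1$}
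Here $z=\La^{-1}$. Take $\delta=1$, and let $X_P=-P\cdot\nabla K_<(Q)$. By \eqref{der}, for $|P|\leq P_0$,
$$h(P)=h+X_P+\tfrac12P\cdot\nabla^2K_<(Q)P+O(g(Q)^2).$$
By symmetry $(\psi,X_P\psi)=0$, and the expectation of the quadratic term in $\psi$ is $y_\La P^2$ with $|y_\La|\leq Cz$. Lemma \ref{first} and \eqref{gexp} give, for each fixed $\tau\in(0,1/4)$,
\begin{equation}\label{sand}
\pm\big(h(P)-h-X_P-y_\La P^2\Pi\big)\leq\tau(h-\cE)+o(z)\Pi .
\end{equation}
Apply this at the momenta $\pm tP$, where $t\geq1$ is fixed, and use $h(\pm tP)\geq\cE$. We get
$$2(h-\cE)\pm tX_P+C_tz\Pi\geq0$$
for large $\La$. This has two consequences. First, $\pm\Pi^\perp X_P\Pi^\perp\leq\tau(h-\cE)$ for large $\La$. Second, the Schwarz inequality for this nonnegative form gives
$$\|(h-\cE)^{-1/2}X_P\psi\|^2=:x_\La P^2\leq Cz .$$
The left side is a multiple of $P^2$ by rotation invariance. Completing the square in the lower bound of \eqref{sand} yields
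$$h(P)-\cE\geq\tau(h-\cE)+\Big(y_\La P^2-\frac{x_\La P^2}{1-3\tau}-o(z)\Big)\Pi .$$
The vector $\psi-(h-\cE)^{-1}X_P\psi$ has squared norm $1+O(z)$. Inserting it in the upper bound of \eqref{sand} gives
$$\cE(P)-\cE\leq(y_\La-x_\La)P^2+(C\tau+o(1))z .$$
Since $\tau$ is arbitrary, $\cE(P)-\cE=(y_\La-x_\La)P^2+o(z)$. In particular $Z_\La=y_\La-x_\La+o(z)\leq Cz$. Proposition \ref{comp}(3) gives $Z_\La\geq cz$, and also (3) and (4). Letting $\tau\to0$ slowly with $\La$, we obtain (1) and (2).
\qed

\subsection{Proof of Theorems \ref{main}, \ref{enh} and \ref{noir}}
\noindent{\it Proof of Theorem \ref{main} and Corollary \ref{dyn}:}
The claims on $b$ and $Z_\La$ have been proved. Let $|P|\leq P_0$. By Proposition \ref{fiber}(1),(2) and the min-max principle, the spectrum of $h_\La(P)$ below $M_\La$ consists of one simple eigenvalue $\Ke(P)+o(1)$. Its eigenvector satisfies $\|\Pi^\perp\psi_P\|^2\leq C/M_\La$. Together with Proposition \ref{fiber}(3) and $\Ke(P)\to\infty$ as $|P|\to\infty$, this gives
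\begin{equation}\label{res}
\lim_{\La\to\infty}\sup_{P\in\RR^3}\big\|(h_\La(P)+\lambda)^{-1}-(\Ke(P)+\lambda)^{-1}\Pi\big\|=0,\qquad\lambda>0 .
\end{equation}
By \eqref{llp} this is the theorem for $V=0$. Since $V(x)$ commutes with $1\otimes\Pi$, the general case follows from the Neumann series in $V$.

By the Stone--Weierstrass theorem the convergence extends from the resolvent to every continuous function vanishing at infinity. Functions localized near $\lambda_j$ give the statement on eigenvalues. The functions $e^{-itx}\chi(x)$, with $\chi$ compactly supported and $\chi(\he^V)u$ close to $u$, give the statement on dynamics.
\qed

\noindent{\it Proof of Theorem \ref{enh}:}
For a function $F$ of the momentum,
$$\big\||V|^{1/2}F(p)|V|^{1/2}\big\|\leq\min\{\|V\|_\infty\|F\|_\infty,\ \|V\|_1\|F\|_1\}.$$
Since $\Ke(P)\geq c\min\{P^2,1\}$, this shows $\gamma_*>0$.

(1) By the Birman--Schwinger principle, $\Ke(p)+(1+\ep)\gamma_*V$ has negative spectrum. By Theorem \ref{main}, $E^{\gamma V}<E(0)$ for $\gamma=(1+\ep)\gamma_*Z_\La$ and large $\La$. Since $V\leq0$, the same holds for all larger $\gamma$. Proposition \ref{hvz}(2) gives a ground state.

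(2) By \eqref{res} and Proposition \ref{fiber}(4), $1/d_\La-1/\Ke$ tends to zero uniformly outside each neighborhood of the origin, and it is bounded by $C/P^2$ near the origin. Hence $\||V|^{1/2}d_\La(p)^{-1}|V|^{1/2}\|\to\gamma_*^{-1}$. For large $\La$ and $\gamma\leq(1-\ep)\gamma_*Z_\La$ we therefore have $\gamma|V|\leq(1-\ep/2)(E(p)-E(0))$. It follows that
$$H(p)+\gamma V-E(0)\geq\tfrac\ep2\,(E(p)-E(0)).$$
The right side is nonnegative and has trivial kernel. Also $E^{\gamma V}\leq\is H^0=E(0)$, because $V\leq0$. This proves (2).
\qed

\noindent{\it Proof of Theorem \ref{noir}:}
We indicate the infrared cutoff by a subscript, and write $\Ke^\s$. The interaction with the bosons of momentum $|k|<\s'$, multiplied by $(\hf+1)^{-1/2}$, tends to zero in norm as $\s'\to0$. So $E_{\s'}(P)$ and $E^V_{\s'}$ converge to their values at $\s'=0$, and it suffices to prove estimates that are uniform in $\s'>0$.

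Let $\s'<\s\leq1$, and split the configuration at $|k|=\s$. Then
$$h_{\s'}(P)=h_\s(P-Q_{\rm s})+L_{\rm s},$$
where the index s refers to the bosons with $\s'<|k|<\s$. Below, $\mathcal R$ denotes errors that tend to zero, uniformly in $\s'$, when first $\La\to\infty$ and then $\s\to0$. By the bounds on $\rho_\s$, $\Ke^\s\to\Ke^0$ locally uniformly, and $c|P|^{1+\eta}-C\leq\Ke^\s(P)\leq C(1+P^2)$ uniformly in $\s$.

For the upper bound, note that $\EE|Q_{\rm s}|^4\leq C\s^4$. Also $(\psi_\s,(h_\s(P)-\cE_\s)\psi_\s)\leq Cz(1+P^2)$ for all $P$, by Lemma \ref{point} and \eqref{G}. Averaging \eqref{up} over $Q_{\rm s}$ gives, locally uniformly in $P$,
\begin{equation}\label{u0}
\big(\psi_\s\otimes1,(h_{\s'}(P)-\cE_\s)\,\psi_\s\otimes1\big)=z\big(\Ke^0(P)+\mathcal R\big).
\end{equation}

For the lower bound fix $M,M'>0$. By \eqref{QL} for the soft bosons, $L_{\rm s}\geq2M'zL_{\rm s}\geq M'z(|Q_{\rm s}|-2\eta\s)$ for large $\La$. Proposition \ref{fiber}(1),(3) then gives, for all $P$,
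\begin{equation}\label{l0}
z^{-1}(\cE_{\s'}(P)-\cE_\s)\geq\inf_q\Big\{\min\{\Ke^0(P-q),M\}+M'|q|\Big\}-\mathcal R .
\end{equation}
As $M'\to\infty$, the infimum tends to $\min\{\Ke^0(P),M\}$ uniformly in $P$.

At $P=0$, \eqref{u0} and \eqref{l0} give $\cE_{\s'}-\cE_\s=z\mathcal R$. For general $P$ they give the first claim. For the second claim, the upper bound follows from \eqref{u0} with the trial states $u\otimes\psi_\s\otimes1$, where $\hat u\in C_0^\infty(\RR^3)$. The lower bound follows from $H(p)+zV\geq E(p)+zV$ and \eqref{l0}, because $\min\{\Ke^0(p),M\}+V$ tends to $\he^V$ in the norm resolvent sense as $M\to\infty$.
\qed

\appendix
\section{Compactness and essential spectrum}\label{appa}
The use of the pull-through formula to obtain compactness follows \cite{ger00,gll01}. We regard $DF=(D_kF)_k$ as an element of $L^2(f^2dk)\otimes L^2(\mu)$. The next lemma also holds for $\mu_\infty$.

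\begin{lemma}\label{cpt}
We have ${\rm Var}\,F\leq\|DF\|^2$. Let $F_n$ and $DF_n$ be bounded sequences. Suppose that $\limsup_n\|(1-\varpi)DF_n\|$ can be made arbitrarily small by the choice of a finite rank projection $\varpi$ in $L^2(f^2dk)$. Then $\limsup_n\|(1-\Theta)F_n\|$ can be made arbitrarily small by the choice of a finite rank projection $\Theta$ in $L^2(\mu)$. In particular $(F_n)$ is precompact. Apart from the last sentence, this also holds for $F_n$ with values in a Hilbert space.
\end{lemma}
\proof
The chaos expansion \cite[Chapter 18]{lp17} identifies $L^2(\mu)$ with the Fock space over $L^2(f^2dk)$, and $D_k$ with the annihilation operator. Now use $1-\Gamma(\varpi)\leq{\rm d}\Gamma(1-\varpi)$. The case $\varpi=0$ is the variance bound. For the second claim take $\Theta=\Gamma(\varpi)1_{\{{\rm d}\Gamma(1)\leq j\}}$ with $j$ large.
\qed

\noindent{\it Proof of Proposition \ref{hvz}:}
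(1) Suppose that $\lambda<\cE+\s$ is in the essential spectrum. Choose orthonormal $\Phi_n$ in the spectral subspaces of intervals shrinking to $\lambda$. Then $R_n=(h(P)-\lambda)\Phi_n$ tends to zero in the form norm of $L$, so $\int f^2\|(R_n)_k\|^2dk\to0$. By \eqref{pull},
$$(\Phi_n)_k=(h(P-k)+|k|-\lambda)^{-1}\big(|k|\Phi_n+(R_n)_k\big).$$
By Proposition \ref{comp}(1) this resolvent is bounded and Lipschitz in $k\in\mathbb B$. Lemma \ref{cpt}, with step functions, shows that $(\Phi_n)$ is precompact. This is a contradiction.

(2) Suppose that $\lambda=\is(h(p)+V)<\cE$ is in the essential spectrum, and choose $\Phi_n$ in the same way. The operator $h(p-k)+V$ is unitarily equivalent to $h(p)+V$. So the argument above shows that $\Phi_n$ is approximated by $(1\otimes\Theta)\Phi_n$, with $\Theta$ of finite rank. By \eqref{QL}, $(\Phi_n,|p|\Phi_n)$ is bounded, and Rellich's theorem gives $V\Phi_n\to0$. Then $\lambda=\lim(\Phi_n,h(p)\Phi_n)\geq\cE$, a contradiction. Hence $\lambda$ is an eigenvalue.
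\qed

\section{Functional integration and energy comparison inequalities}\label{appb}
\noindent{\it Proof of Proposition \ref{comp}:}
(1) Let $A$ be $L$ plus a nonnegative function of $Q$. Then $e^{-TA}$ preserves positivity, so $(F,e^{-TA}F)\leq\|F\|_\infty^2(1,e^{-TA}1)$. Hence
$$\is A=-\lim_{T\to\infty}T^{-1}\log(1,e^{-TA}1).$$
Let $X^1,X^2$ be independent L\'evy processes with exponents $K_1,K_2$, extended as constants outside $[0,T]$, and let $X=X^1+X^2$. In the Feynman--Kac formula write
$$e^{-\int_0^TK_j(P_j-Q_s)ds}={\rm E}\,e^{i\int_0^T(P_j-Q_s)\cdot dX^j_s},$$
and integrate over the lines first. Since $w$ is even in $k$, the result is
\begin{equation}\label{path}
\begin{gathered}
(1,e^{-TA}1)={\rm E}\big[e^{iP_1\cdot X^1_T+iP_2\cdot X^2_T}\,\mathcal W(X)\big],\\
\mathcal W(X)=\exp\Big(-\int\big(1-\cos k\cdot(X_{s'}-X_s)\big)dw\Big).
\end{gathered}
\end{equation}
As $\mathcal W>0$, this is largest for $P_1=P_2=0$.

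(2) Do the same for the process started at $\xi$. The lines born after time $0$ give a positive weight that does not depend on $\xi$. The bosons of $\xi$ give a factor of modulus at most one.

(3) We use complex translations in the manner of McBryan and Spencer \cite{ms77}. By scaling let $\La=1$, and let $T$ be an integer. We use \eqref{path} with $K_1=K$, $K_2=0$ and $P_1=P$. By \eqref{levy}, the jumps of $X$ carry a mark $R$ and, given the mark, have law $N_R$. Call a jump \emph{marked} if $1<R<2$. In each interval $(j,j+1]$ that contains a marked jump, select the first one. Let $\mathcal N$ be the number of selected jumps.

Given all other data, the integrand is entire in the selected jumps $y_i$ and has Gaussian decay. So we may replace each $y_i$ by $y_i+ia$, where $a=\ep P/\max\{1,|P|\}$ and $\ep\leq1/2$. Put $v=\min\{P^2,1\}$, so that $a^2=\ep^2v$. The shift multiplies the modulus of $e^{iP\cdot X_T}$ by at most $e^{-\ep v\mathcal N}$, and that of the Gaussian densities by at most $e^{\ep^2v\mathcal N/2}$.

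A line of duration $l$ contains $n\leq l+2$ selected jumps. The real part of its cosine grows by at most
$$\cosh(n|k||a|)-1\leq Cn\,a^2k^2(l+2)e^{|k|l/2}.$$
The integral of $k^2(l+2)e^{|k|l/2}$ with respect to $w$, over the lines alive at a given time, is at most $C\int|k|f^2dk\leq C\eta$. So $|\mathcal W|$ grows by at most $e^{C\ep^2v\mathcal N}$. For small $\ep$ we obtain
$$(1,e^{-Th(P)}1)\leq{\rm E}\big[e^{-cv\mathcal N}\,\mathcal W(X)\big].$$

Adding a jump $y$ changes $\log\mathcal W$ by at most $|y|\int|k|f^2dk\leq\eta|y|$. Since $m\leq1$, marked jumps have a rate bounded below. Thus, under the probability measure with density proportional to $\mathcal W$, each interval contains a marked jump with conditional probability at least $c$, given all other data. Successive conditioning gives $(1,e^{-Th(P)}1)\leq(1-c'v)^T(1,e^{-Th}1)$, which proves (3).
\qed

\end{document}
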